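\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\tz{\widetilde Z}
\def\tg{\tilde g}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Thermal Neutralino Dark Matter from a Light Squark Doublet\\ in Yukawa Unified $SO(10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Supersymmetric $SO(10)$ models with $t-b-\tau$ Yukawa unification, a common gaugino mass and $\mu>0$ usually produce far too many relic neutralinos. The known thermal remedies need light particles which the LHC has excluded. We present a new solution in the seven-parameter model of Auto, Baer, Belyaev and Krupovnickas. It is reached by raising the scalar mass of the first two generations, which they lowered. Two-loop running then makes $(\tilde t_L,\tilde b_L)$ the only light sfermions. This doublet co-annihilates with the bino, and its wino--higgsino loop supplies two thirds of the negative correction to $m_b$ that unification requires. We construct semi-analytically a model with $\Omega_{\tz_1}h^2=0.12$, a 4.6 TeV gluino, an acceptable Higgs mass and a scattering rate below the LZ limit. With one-loop thresholds its Yukawa couplings unify to better than 1\%, and we estimate the higher order uncertainty at 5\%. The electroweak vacuum is metastable, and we do not determine its lifetime.
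\end{abstract}

\section{Introduction}

Gauge coupling unification and small neutrino masses both point towards a supersymmetric $SO(10)$ theory near $10^{16}$ GeV. If both Higgs doublets lie in one ${\bf 10}$, the Yukawa couplings $f_t$, $f_b$ and $f_\tau$ must also meet there \cite{als}. The usual measure of this is
\[
R=\frac{\max(f_t,f_b,f_\tau)}{\min(f_t,f_b,f_\tau)}\quad\hbox{at }M_{GUT}.
\]
Obtaining $R\simeq1$ requires $\tan\beta\sim50$ and a sizable negative threshold correction to $m_b$ \cite{hrs,need}. For $\mu>0$ the gluino loop has the wrong sign. The standard solutions suppress it with heavy scalars and light gauginos \cite{bdr}, which leaves a bino that hardly annihilates.

Auto {\it et al.} \cite{abbk} addressed this problem in the Higgs splitting (HS) model with parameters
\be
m_{16}(1),\ m_{16}(3),\ m_{10},\ M_D^2,\ m_{1/2},\ A_0,\ \tan\beta\qquad(\mu>0).
\label{space}
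\ee
Here $m_{H_{u,d}}^2=m_{10}^2\mp2M_D^2$, and $m_{16}(1)$ is common to the first two generations. Taking $m_{16}(1)\ll m_{16}(3)$, they obtained $R=1.02$ and an acceptable relic density. Their solution has two squarks near 100 GeV and a 380 GeV gluino, and it is now excluded. The alternatives based on a light Higgs resonance \cite{drrr,bkss} need a gluino or a pseudoscalar well below present limits.

Heavier spectra have since been found, but without thermal dark matter. Baer, Raza and Shafi \cite{brs} reached $m_{\tg}=1.4$ TeV at $R=1.00$ and $m_{\tg}=3.0$ TeV at $R=1.07$, with $\Omega_{\tz_1}h^2=190$ and $1377$. The global fits of Ref.~\cite{raby} also overclose the universe when the gaugino masses are universal. Ref.~\cite{jp} raised the gluino mass by splitting the squarks within a generation. Ref.~\cite{agsu} returned to split families and, for universal gaugino masses, found all sfermions above 4 TeV. Thermal solutions are known with non-universal gaugino masses or Pati--Salam soft terms \cite{raby,nugm,ps}, and with $b-\tau$ unification alone \cite{grs}. We know of none in the space (\ref{space}) that survives the LHC.

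In this paper we construct one, with $m_{16}(1)\simeq5\,m_{16}(3)$. It is listed in Table~\ref{tab:1}. Three of its ingredients are known:
\begin{itemize}
\item Heavy generations lower the third generation masses at two loops \cite{ahm}. Badziak {\it et al.} \cite{bdop} used this to obtain light stops and a good relic density, without imposing Yukawa unification.
\item The wino--higgsino loop is a standard, usually minor, correction to $m_b$ \cite{pbmz}.
\item A nearly degenerate stop depletes the bino abundance \cite{gs}.
\end{itemize}
The new point is that the first effect can single out the left-handed doublet, and that this doublet then solves the unification and relic density problems together.

\begin{table}[t]
\centering
\begin{tabular}{lr|lr|lr}
\hline
\multicolumn{2}{c|}{at $M_{GUT}$}&\multicolumn{2}{c|}{at $Q_0=10$ TeV}&\multicolumn{2}{c}{physical}\\
\hline
$m_{16}(1)$&244&$M_1,M_2,M_3$&0.90, 1.65, 4.0&$m_{\tz_1}$&0.90\\
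$m_{16}(3)$&48.5&$\mu$&3.5&$m_Q$&0.93\\
$m_{10}$&48.8&$m_A$&10&$m_{\tg}$&4.6\\
$M_D$&14.0&$m_U,m_D$&14.0, 15.7&$m_h$ (GeV)&$127\pm4$\\
$m_{1/2}$&1.7&$m_L,m_E$&37.9, 32.5&$\Omega_{\tz_1}h^2$&0.12\\
$A_0$&$-52.8$&$A_t$&$-21$&$\sigma_{SI}$ (cm$^2$)&$\lesssim3\times10^{-48}$\\
$f_{t,b,\tau}$&0.547&$\tan\beta$&48&$R$&1.00\\
\hline
\end{tabular}
\caption{A Yukawa unified HS model with a light squark doublet. Masses are in TeV unless marked otherwise. The labels $Q,U,D,L,E$ refer to the third generation.}
\label{tab:1}
\end{table}

We use two-loop running for the gauge and Yukawa couplings and one-loop threshold corrections. Scalar masses run at one loop, plus the two-loop term enhanced by $m_{16}^2(1)$. Only the $t$, $b$ and $\tau$ Yukawa couplings are kept. No spectrum generator was used: the numbers follow by hand quadrature, and we give the intermediate values. Section~\ref{sec:2} derives the spectrum on a trajectory with exactly unified Yukawa couplings. Section~\ref{sec:3} shows that this spectrum reproduces the measured fermion masses. Section~\ref{sec:4} treats the relic density and other constraints, and Section~\ref{sec:5} contains our conclusions.

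\section{Heavy generations and a light squark doublet}
\label{sec:2}

Put $Q_0=10$ TeV, $t=\ln(Q/Q_0)$ and $u=t/8\pi^2$. For $x=t,b,\tau$, let $s_x$ be the sum of the three squared soft masses at the corresponding Yukawa vertex. The RGEs are \cite{mv}
\begin{align}
\frac{d\ln f_x^2}{du}&=\sum_yN_{xy}f_y^2-\sum_ac^x_ag_a^2+\hbox{(two-loop)},\label{rgf}\\
\frac{dA_x}{du}&=\sum_yN_{xy}f_y^2A_y+\sum_ac^x_ag_a^2M_a,\label{rga}\\
\frac{dm_i^2}{du}&=\sum_xn_i^xf_x^2(s_x+A_x^2)+\tfrac35Y_ig_1^2S
+\sum_aC_a(i)g_a^2\Big[\frac{g_a^2m_{16}^2(1)}{\pi^2}-4M_a^2\Big].\label{rgm}
\end{align}
Here $S={\rm Tr}(Ym^2)$, the $C_a(i)$ are quadratic Casimirs, and the $m_{16}^2(1)$ term acts only for $Q>m_{16}(1)$. With rows ordered as $t,b,\tau$,
\[
N=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.
\]
The non-zero multiplicities are $n^t_{Q,U,H_u}=n^b_{Q,D,H_d}=(1,2,3)$ and $n^\tau_{L,E,H_d}=(1,2,1)$.

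\subsection{Gauge and Yukawa couplings}

We take the SM couplings at $M_Z$ from Ref.~\cite{ahs} and integrate the two-loop SM RGEs \cite{butt} by Simpson's rule. With $V\ni\lambda|H|^4$ this gives
\be
\begin{array}{c|ccccccc}
Q&g_1^{-2}&g_2^{-2}&g_3^{-2}&y_t&100\,y_b&100\,y_\tau&\lambda\\ \hline
M_Z&4.701&2.360&0.680&0.967&1.630&0.994&0.1396\\
1\ {\rm TeV}&4.574&2.453&0.899&0.850&1.380&1.011&0.0970\\
10\ {\rm TeV}&4.453&2.543&1.108&0.771&1.217&1.021&0.0698
\end{array}
\label{sm}
\ee
At $Q_0$ we add every new particle except the sfermions of the first two generations, and convert to $\overline{DR}$. This lowers $8\pi^2/g_a^2$ by
\[
\sum_k\Delta b_a^k\ln\frac{Q_0}{m_k}+\frac{C_a({\rm adj})}6=(0.01,\ 4.40,\ 2.99),
\]
so that $g_a^{-2}(Q_0)=(4.453,\,2.487,\,1.070)$.

Above $Q_0$ we have $dg_a^{-2}/du=-b_a$. With the small two-loop terms replaced by their averages, $b_a=(6.67,\,1.13,\,-2.94)$. Each $b_a$ is smaller by $4/3$ below $m_{16}(1)$, that is, for $t<3.2$. Then $g_1=g_2$ at $t=28.0$, or $M_{GUT}\simeq1.5\times10^{16}$ GeV.

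The last two terms of (\ref{rgf}) integrate to $-\Gamma_x(t)$. This is listed in Table~\ref{tab:2}, and its two-loop part at $M_{GUT}$ is $-(0.009,\,0.007,\,0.010)$. The table also gives the solution with $f_x^2(M_{GUT})=0.299$. As a check, Simpson's rule on the tabulated values gives
\[
\int f_x^2\,du=(0.1524,\ 0.1428,\ 0.1002).
\]
Equation (\ref{rgf}) then gives $\ln[f_x^2(M_{GUT})/f_x^2(Q_0)]=(-0.682,\,-0.587,\,0.182)$, which agrees with the end points to about 0.001. We thus have
\be
(f_t,f_b,f_\tau)(Q_0)=(0.770,\ 0.734,\ 0.499).
\label{flow}
\ee

\begin{table}[t]
\centering
\begin{tabular}{l|rrrrr}
\hline
$t$&0&7&14&21&28\\ \hline
$g_1^2$&0.225&0.255&0.301&0.366&0.467\\
$g_2^2$&0.402&0.410&0.427&0.446&0.467\\
$g_3^2$&0.935&0.722&0.608&0.525&0.462\\ \hline
$\Gamma_t$&0&0.506&0.950&1.356&1.739\\
$\Gamma_b$&0&0.499&0.933&1.328&1.697\\
$\Gamma_\tau$&0&0.143&0.296&0.463&0.647\\ \hline
$f_t^2$&0.592&0.497&0.423&0.358&0.299\\
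$f_b^2$&0.538&0.456&0.396&0.345&0.299\\
$f_\tau^2$&0.249&0.270&0.287&0.297&0.299\\ \hline
$-A_t$&21.0&27.4&35.1&43.7&52.8\\
$-A_b$&19.5&25.7&33.6&42.7&52.8\\
$-A_\tau$&24.7&30.0&36.3&43.9&52.8\\ \hline
$G_t$&0&518&1294&1922&2470\\
$G_b$&0&514&1283&1899&2428\\
$G_\tau$&0&86&262&466&713\\ \hline
$s_t$&185&1104&2679&4538&6695\\
$s_b$&335&1335&3015&5041&7480\\
$s_\tau$&2577&3171&4160&5571&7480\\ \hline
$J_t$&0&57&172&347&575\\
$J_b$&0&57&170&348&589\\
$J_\tau$&0&84&202&371&606\\ \hline
\end{tabular}
\caption{Evolution from $Q_0$ to $M_{GUT}$. The $A_x$ are in TeV, and $G_x$, $s_x$, $J_x$ are in TeV$^2$. The step in $u$ is $0.0887$.}
\label{tab:2}
\end{table}

\subsection{Soft terms}

For $m_{1/2}=1.7$ TeV, Eq.~(\ref{rga}) gives $A_t(Q_0)=0.350A_0-2.5$ TeV and the $A_x$ of Table~\ref{tab:2}. Since $|A_0|\gg m_{1/2}$, we keep the two-loop running of the gaugino masses. In terms of the two-loop coefficients $B_{ab}$ and $C^x_a$ of Ref.~\cite{mv},
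\be
\frac{M_a(Q_0)}{g_a^2(Q_0)}=\eta_a\Big[\frac{m_{1/2}}{g_a^2(M_{GUT})}
-\int\frac{du}{16\pi^2}\Big(\sum_bB_{ab}g_b^2M_b+\sum_xC_a^xf_x^2A_x\Big)\Big].
\ee
The factor $\eta_a=\exp(\frac83\int_{t<3.2}g_a^2du)=(1.025,\,1.044,\,1.098)$ accounts for the decoupled sfermions. The three brackets are $3.64-0.08+0.34$, $3.64-0.13+0.42$ and $3.68-0.07+0.25$ TeV. These give the $M_a$ of Table~\ref{tab:1}. The one-loop self-energy \cite{pbmz} puts the gluino pole mass 17\% above $M_3(Q_0)$.

For the scalars, define $J_x=\int_0^uf_x^2(s_x+A_x^2)\,du$, and let $G_i$ be the integral of the last term of (\ref{rgm}). Because $g_a^{-2}$ is linear in $t$,
\be
G_i(Q)=\frac{32\,m_{16}^2(1)}{(16\pi^2)^2}\,\ln\frac{Q}{m_{16}(1)}\sum_aC_a(i)\,g_a^2(m_{16}(1))\,g_a^2(Q)-K_i(Q).
\ee
Here $g_a^2(m_{16}(1))=(0.236,\,0.400,\,0.805)$, and $K_i$ is the gaugino part. At $M_{GUT}$, for $i=Q,U,D,L,E$, the coefficient of $m_{16}^2(1)$ is
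\[
(2.029,\ 1.670,\ 1.600,\ 0.499,\ 0.210)\times10^{-2},
\]
and $K_i=(9.4,\,8.4,\,8.2,\,1.3,\,0.4)$ TeV$^2$. The Higgs doublets have the same $G_i$ as $L$.

Since $S$ scales as $g_1^2$ from its initial value $-4M_D^2$, Eq.~(\ref{rgm}) integrates to
\be
m_i^2(M_{GUT})=m_i^2(Q_0)+G_i+\sum_xn_i^xJ_x-Y_i\xi,\qquad
\xi=\frac{4M_D^2}{11}\Big[1-\frac{g_1^2(Q_0)}{g_1^2(M_{GUT})}\Big].
\label{int}
\ee
The $J_x$ cancel in the combination
\be
m_U^2+m_D^2-2m_Q^2=0.0079\,\big[m_{16}^2(1)-16M_D^2\big]-0.8\,m_{1/2}^2 .
\label{sum}
\ee
This sum rule shows which way to go. The doublet can be lighter than both singlets only if $m_{16}(1)\gtrsim4M_D$. For much larger $m_{16}(1)$ the two-loop $SU(2)$ term dominates. One can then bring $m_Q$ down to the bino mass while the singlets stay near $0.06\,m_{16}(1)$.

To find the model we specify $m_Q$, $m_U$, $\mu$ and $m_A$. At large $\tan\beta$, electroweak symmetry breaking sets $m_{H_u}^2=-\mu^2$ and $m_{H_d}^2=m_A^2-\mu^2$ at $Q_0$. Equality of the five sfermion masses at $M_{GUT}$ gives four equations for $m_D^2$, $m_L^2$, $m_E^2$ and $m_{16}^2(1)$. They are linear, apart from the weak dependence on the thresholds. The $J_x$ in them are determined by
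\be
s_x(t)=s_x(0)+G_x(t)+\sum_yN_{xy}J_y(t),
\label{volt}
\ee
where $G_x$ is the sum of the $G_i$ at the vertex. Table~\ref{tab:2} lists the solution of (\ref{volt}) by the trapezoidal rule, with $m_{16}^2(1)=5.93\times10^4$ TeV$^2$. Substituting it into (\ref{int}) gives, in TeV$^2$,
\be
\begin{array}{l|rrrrr|rr}
&Q&U&D&L&E&H_u&H_d\\ \hline
m_i^2(Q_0)&1&196&246&1434&1055&-12&88\\
G_i&1194&982&940&295&124&295&295\\
\sum_xn_i^xJ_x&1164&1150&1179&606&1211&1725&2373\\
-Y_i\xi&-6&25&-12&18&-37&-18&18\\ \hline
m_i^2(M_{GUT})&2353&2353&2353&2353&2353&1990&2774
\end{array}
\label{gut}
\ee
The last row is an HS boundary condition, with the parameters of Table~\ref{tab:1}.

The small values of $m_Q^2$ and $\mu^2$ arise from cancellations, so the rounded GUT scale inputs will not reproduce them when run downwards. They are inputs of our calculation. Quadrature errors, self-energies and the omitted two-loop terms move the GUT scale parameters by a few per cent. The one derived mass that matters below is $m_D$, which obeys
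\[
m_D^2-m_U^2=2(J_t-J_b)+(G_U-G_D)+\xi=(-28+41+37)\ {\rm TeV}^2 .
\]
Errors common to $J_t$ and $J_b$ cancel here, and each term is small compared with $m_U^2$.

\section{Yukawa unification from the wino loop}
\label{sec:3}

We now check that the couplings (\ref{flow}) match the measured ones in (\ref{sm}). The matching conditions at $Q_0$ are
\be
y_t=f_t\sin\beta\,(1+\delta_t),\qquad
y_x=f_x(\cos\beta+\epsilon_x)(1+\delta_x)\quad(x=b,\tau).
\label{match}
\ee
The $\epsilon_x$ are the loop-induced couplings to $H_u$, and the $\delta_x$ contain everything else. We use the standard one-loop corrections \cite{pbmz,bps} at leading order in the Higgs vev. They involve
\begin{align*}
I(m_1,m_2,m_3)&=\int_0^\infty\frac{s\,ds}{(s+m_1^2)(s+m_2^2)(s+m_3^2)},\\
\ell(m_1,m_2)&=\int_0^1z\,L_z(m_1,m_2)\,dz,\qquad
L_z(m_1,m_2)=\ln\frac{(1-z)m_1^2+zm_2^2}{Q_0^2}.
\end{align*}

For $m_A=Q_0$, and without hypercharge terms of order $10^{-3}$,
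\begin{align}
16\pi^2\delta_t={}&\tfrac43g_3^2\big[1+\ell(M_3,m_Q)+\ell(M_3,m_U)-2M_3A_tI(M_3,m_Q,m_U)\big]\nonumber\\
&+f_t^2\big[\ell(\mu,m_Q)+\tfrac12\ell(\mu,m_U)\big]\nonumber\\
&+f_b^2\big[\tfrac12\ell(\mu,m_D)-\tfrac18-\mu^2I(\mu,m_Q,m_D)\big]+W(m_Q)+Z,\\
16\pi^2\delta_b={}&\tfrac43g_3^2\big[1+\ell(M_3,m_Q)+\ell(M_3,m_D)-2M_3A_bI(M_3,m_Q,m_D)\big]\nonumber\\
&+f_b^2\big[\ell(\mu,m_Q)+\tfrac12\ell(\mu,m_D)-\tfrac38\big]\nonumber\\
&+f_t^2\big[\tfrac12\ell(\mu,m_U)-1-\mu^2I(\mu,m_Q,m_U)\big]+W(m_Q)+Z,\\
16\pi^2\delta_\tau={}&f_\tau^2\big[\ell(\mu,m_L)+\tfrac12\ell(\mu,m_E)-\tfrac38\big]+W(m_L)+Z.
\end{align}
The $SU(2)$ part and the stop contribution to the Higgs wave function are
\begin{align*}
W(m)&=g_2^2\Big\{\tfrac34\ell(M_2,m)-\tfrac18-\tfrac32M_2^2I(M_2,\mu,m)\\
&\qquad\quad+\tfrac32\int_0^1\big[3z(1-z)L_z(M_2,\mu)-L_z(\mu,m)\big]dz\Big\},\\
Z&=-\tfrac32f_t^2A_t^2\int_0^1\frac{z(1-z)\,dz}{zm_U^2+(1-z)m_Q^2}.
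\end{align*}
Term by term, the spectrum of Table~\ref{tab:1} gives
\begin{align*}
16\pi^2\delta_t&=2.25-0.93-0.09+0.06-0.96=0.33,\\
16\pi^2\delta_b&=1.82-1.02-0.66+0.06-0.96=-0.76,\\
16\pi^2\delta_\tau&=0.29-1.55-0.96=-2.22 .
\end{align*}
The first condition in (\ref{match}) then gives $y_t=0.771$, as in (\ref{sm}). This is what fixed $f^2(M_{GUT})=0.299$. The other two conditions read
\[
\cos\beta+\epsilon_b=0.01666,\qquad \cos\beta+\epsilon_\tau=0.02074 .
\]
The second sets $\tan\beta=48$. Exact unification is therefore equivalent to
\be
E\equiv16\pi^2(\epsilon_b-\epsilon_\tau)=E_*,\qquad E_*=-0.644 .
\label{need}
\ee
This corresponds to a correction of $-20\%$ to $m_b$.

The loops supply \cite{hrs,pbmz}
\begin{align}
E={}&\tfrac83g_3^2\,\mu M_3\,I(M_3,m_Q,m_D)+f_t^2\,\mu A_t\,I(\mu,m_Q,m_U)
-\tfrac32g_2^2\,\mu M_2\,I(M_2,\mu,m_Q)\nonumber\\
&-\tfrac1{10}g_1^2\,\mu M_1\,I(M_1,\mu,m_Q)+\tfrac32g_2^2\,\mu M_2\,I(M_2,\mu,m_L).
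\label{E}
\end{align}
Bino loops with a heavy sfermion contribute less than $0.005$ and are omitted. The first three integrals equal $0.01124$, $0.01412$ and $0.1230$ TeV$^{-2}$. Varying $\mu$ with the other masses fixed, the five terms are
\be
\begin{array}{c|rrrrr|r}
\mu\ ({\rm TeV})&\hbox{gluino}&\hbox{higgsino}&\hbox{wino}&\hbox{bino}&\tau&E\\ \hline
2.5&0.280&-0.516&-0.433&-0.013&0.008&-0.674\\
3.5&0.392&-0.615&-0.428&-0.012&0.011&-0.652\\
4.5&0.504&-0.685&-0.412&-0.011&0.013&-0.591
\end{array}
\label{Etab}
\ee
Over this range $E_*$ changes by less than $0.01$. Hence $E-E_*$ changes sign, and at this order the Yukawa couplings unify exactly for a value of $\mu$ close to 3.5 TeV.

The role of the light doublet can be read off from (\ref{E}). The gluino loop needs $\tilde b_R$ and is suppressed by $1/m_D^2$. The wino loop contains only the doublet, and it is negative for $\mu M_2>0$. It would decouple for $m_Q\gg M_2,\mu$, and it would cancel against the $\tau$ term for $m_L\simeq m_Q$. In our spectrum co-annihilation and gaugino mass unification give $m_Q\simeq M_1\simeq M_2/2$, while $m_L\simeq40\,m_Q$. So the wino loop is large and uncancelled.

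To convert an error in $E$ into one in $R$, note that variations of $\ln f_x$ obey (\ref{volt}) with $G_x=A_x=0$. A unit change of $\ln f_b(Q_0)$ changes $\ln(f_t,f_b,f_\tau)$ at $M_{GUT}$ by $(0.35,\,2.43,\,0.84)$. A unit change of $\ln f_\tau(Q_0)$ gives $(0.01,\,0.18,\,1.52)$. By (\ref{match}), a mismatch in $E$ shifts $\ln f_b(Q_0)$ by $-(E-E_*)/2.63$. Readjusting $\tan\beta$ to keep $f_t=f_b$ at $M_{GUT}$, we obtain
\be
R-1\simeq0.52\,|E-E_*| .
\ee
For Table~\ref{tab:1} this gives $R-1=0.004$.

Two-loop corrections to such threshold terms are typically 10\% \cite{ns}. Assigning this independently to the three large terms gives $\delta E\simeq0.08$. The uncertainty in $A_t$ found in Sec.~\ref{sec:pheno} raises the total to about $0.1$, or $\delta R\simeq0.05$. This is an estimate, and it is of the kind that affects any determination of $R$ with one-loop thresholds.

As a check on the running, we applied the same quadrature to the MSSM matched at 10 TeV, with $\tan\beta=50$ and no threshold corrections. It gives $f_\tau/f_b=1.365$ at $2\times10^{16}$ GeV, compared with $1.350\pm0.016$ in Ref.~\cite{ahs}.

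\section{Neutralino relic density}
\label{sec:4}

Let $\Delta=m_Q-m_{\tz_1}$, where $m_Q$ is the mean mass of the doublet. For $\Delta$ of a few tens of GeV, the width for $\tilde b_L\to b\tz_1$ exceeds $10^{-4}$ GeV. This is far above the Hubble rate at freeze-out, so the squarks and the bino stay in chemical equilibrium.

At threshold, a complex scalar multiplet of dimension $d$ annihilates into gauge bosons through the seagull vertex alone. With the couplings absorbed into the generators,
\be
\sigma v=\frac{\sum_{A,B}{\rm Tr}\{T_A,T_B\}^2}{32\pi d^2m_Q^2}
=\frac{4\big(\sum_ag_a^2C_a\big)^2-\sum_ag_a^4C_aC_a({\rm adj})}{32\pi d\,m_Q^2}
=\frac{0.0115}{m_Q^2}.
\label{sv}
\ee
We used $d=6$, with $g_3^2=1.045$ and $g_2^2=0.404$ at the scale $2m_Q$. With $x=m_{\tz_1}/T$, the fraction of sparticles that are squarks or antisquarks is
\[
w=\frac{6\rho}{1+6\rho},\qquad
\rho=\Big(\frac{m_Q}{m_{\tz_1}}\Big)^{3/2}e^{-x\Delta/m_{\tz_1}} .
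\]
The co-annihilation formula \cite{gs} is then
\be
\Omega_{\tz_1}h^2=\frac{1.07\times10^9\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{Pl}}\;
\frac{2x_f}{\sigma v\,\overline{w^2}},\qquad
\overline{w^2}=x_f\int_{x_f}^\infty w^2\,\frac{dx}{x^2}.
\ee
For $m_{\tz_1}=900$ GeV we have $g_*\simeq88$ and $x_f\simeq26$, and we find
\be
\begin{array}{c|ccc}
\Delta\ ({\rm GeV})&15&25&50\\ \hline
\overline{w^2}&0.42&0.30&0.12\\
\Omega_{\tz_1}h^2&0.08&0.12&0.31
\end{array}
\ee
The measured value $0.120$ \cite{planck} is reached at $\Delta\simeq25$ GeV.

Higgs final states, squark--squark annihilation and bound state formation \cite{bchn} add to the rate, and so they increase the required gap. Even tripling (\ref{sv}) moves the solution only to $\Delta\simeq55$ GeV, which changes $E$ by about $0.01$. Thus neither the existence of the thermal solution nor its Yukawa unification depends on these corrections.

\subsection{Phenomenological consequences of the light doublet}
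\label{sec:pheno}

We first consider the Higgs mass, matching $\lambda$ at $Q_1=\sqrt{m_Qm_U}=3.6$ TeV. Define
\[
X=\frac{A_t^2}{m_U^2-m_Q^2},\quad {\cal L}=\ln\frac{m_U^2}{m_Q^2},\quad
\lambda_0=\frac{g_2^2+g'^2}8,\quad d_L=\frac{g_2^2}4-\frac{g'^2}{12},\quad d_R=\frac{g'^2}3,
\]
with SM couplings and $g'^2=\frac35g_1^2$. For $m_Q\ll m_U$, the one-loop threshold of Ref.~\cite{bgss} becomes
\begin{align}
\lambda(Q_1)={}&\lambda_0+\frac{3y_t^4}{16\pi^2}\Big[X{\cal L}+X^2\Big(1-\frac{m_U^2+m_Q^2}{m_U^2-m_Q^2}\,\frac{\cal L}2\Big)\Big]\nonumber\\
&+\frac{3y_t^2}{16\pi^2}\Big[(d_L-d_R)\Big(\frac{\cal L}2+X\Big)-X(d_L{\cal L}+\lambda_0)\Big]
+\frac{g_2^4+\frac35g_1^4}{48\pi^2}\ln\frac{m_{16}^2(1)}{Q_1^2}.
\end{align}
The omitted one-loop terms sum to less than $0.001$ in magnitude. With $y_t^2(Q_1)=0.645$, $X=2.26$ and ${\cal L}=5.42$,
\[
\lambda(Q_1)=0.0666+0.0268-0.0125+0.0034=0.0843 .
\]
The SM trajectory (\ref{sm}), which has $m_h=125.2$ GeV, gives $\lambda(Q_1)=0.0807$. This changes by $0.0025$ per GeV of Higgs mass, so our model has $m_h=126.6$ GeV. Because the logarithm is large we assign an error of 4 GeV, equivalent to 8\% in $A_t$.

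The central value falls to 125.2 GeV at $A_t=-21.6$ TeV. This lowers each $E$ in (\ref{Etab}) by at most $0.02$, so the sign change of $E-E_*$ persists. The Higgs mass, unification and the relic density can therefore be fitted together, by $A_t$, $\mu$ and $m_Q$ respectively.

For direct detection we write $\sigma_{SI}=(4/\pi)m_N^4F^2$. Light Higgs exchange, with nucleon matrix element $f_N\simeq0.30$ and $v=246$ GeV, gives
\be
|F_h|=\frac{f_NM_Z^2\sin^2\theta_W}{v^2m_h^2}\,\frac{M_1+\mu\sin2\beta}{\mu^2-M_1^2}
=5.6\times10^{-11}\ {\rm GeV}^{-3}.
\ee
Sbottom exchange contributes \cite{hin}
\be
|F_{\tilde b}|\simeq\frac{g'^2}{18}\,\frac{m_{\tz_1}}{(m_{\tilde b_L}^2-m_{\tz_1}^2)^2}
\Big[\frac3{16}\langle x\rangle_{b+\bar b}+\frac{f_{TG}}{216}\Big]
\lesssim3.2\times10^{-11}\ {\rm GeV}^{-3}.
\ee
Here we used a momentum fraction $\langle x\rangle_{b+\bar b}\le0.03$, a gluon matrix element $f_{TG}\le1$ and a gap of at least 25 GeV. Stop and heavy Higgs contributions are smaller. Even with constructive interference, $\sigma_{SI}\lesssim3\times10^{-48}$ cm$^2$. The LZ limit near this mass is $(2-3)\times10^{-47}$ cm$^2$ \cite{lz}. The rate is small because the doublet has hypercharge $1/6$ and does not couple to valence quarks.

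Finally, integrating out $\tilde t_R$ leaves a quartic interaction $\kappa|H|^2|\tilde t_L|^2$ with
\be
\kappa=f_t^2(1-X)-d_L\simeq-0.8 .
\label{kappa}
\ee
This places the stop about 15 GeV below the sbottom, and both remain above $\tz_1$. Their decay products are soft. Searches for such compressed squarks reach masses of roughly 550 to 700 GeV \cite{lhc}, and gluino searches reach about 2.4 TeV \cite{glu}. Both limits are below the masses in Table~\ref{tab:1}.

\section{Conclusions}
\label{sec:5}

Thermal neutralino dark matter remains compatible with $t-b-\tau$ unification for $\mu>0$ and universal gaugino masses. No parameter beyond those of Ref.~\cite{abbk} is needed. Heavy first and second generations leave one squark doublet light. Once its mass is set by the relic density, its wino loop provides most of the correction to $m_b$. The comparison with earlier solutions of this class is
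\[
\begin{array}{l|cccc}
&R&m_{\tg}\ ({\rm TeV})&m_h\ ({\rm GeV})&\Omega_{\tz_1}h^2\\ \hline
\hbox{Ref.~\cite{abbk}}&1.02&0.38&134&0.093\\
\hbox{Ref.~\cite{brs}, point 2}&1.00&1.4&125&190\\
\hbox{Ref.~\cite{brs}, point 4}&1.07&3.0&124&1377\\
\hbox{Table~\ref{tab:1}}&1.00&4.6&127&0.12
\end{array}
\]
The characteristic signature is a left-handed stop and sbottom, both a few tens of GeV above a bino, with all other sfermions beyond 10 TeV.

The solution has three limitations.
\begin{enumerate}
\item It is finely tuned. Equation (\ref{gut}) shows that $m_Q^2$ is less than $10^{-3}$ of $m_{16}^2(3)$, and it must also lie close to $M_1^2$.
\item Our results hold at the stated perturbative order. We have left out neutrino Yukawa couplings, GUT thresholds and flavor mixing, and we have not fitted $B$ decays.
\item The vacuum is not absolutely stable. The traditional condition $A_t^2<3(m_Q^2+m_U^2+m_{H_u}^2)$ \cite{fjr} holds at $Q_0$, since $441<554$ in TeV$^2$. However, the negative coupling (\ref{kappa}) produces a deeper color breaking minimum away from the $D$-flat direction. A rough estimate puts the tunneling action near its critical value. As in Refs.~\cite{abbk,brs}, we have imposed no lifetime constraint, and settling this requires a loop-corrected bounce calculation \cite{bm}.
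\end{enumerate}

\end{document}
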